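# Uniform ℓ₁/ℓ₁ sparse recovery in time nearly linear in the sparsity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chandar, Shah and Wornell recover every nonnegative vector from $O(k\log(n/k))$ binary measurements, with approximation factor $O(n/k)$ and in time at least linear in $n$. For fixed $\varepsilon$, we obtain factor $1+\varepsilon$ from the same order of measurements, in time linear in the number of measurements. For arbitrary real vectors we obtain factor $1+\varepsilon$ in time $k\operatorname{polylog} n$ from $O(k\log(n/k)\log\log(n/k))$ binary measurements. For polynomial sparsity, previous decoders of this speed lost a factor $\log n$ in measurements, and previous measurement-optimal decoders took time $k^{1+\Omega(1)}$.

## 1. Introduction

Let $1\le k\le n$ and $0<\varepsilon\le1$, and put $L=\log(2n/k)$. Logarithms are base 2, and $\|\cdot\|$ is the $\ell_1$ norm. Write $\sigma_k(x)=\min\{\|x-z\|: z\text{ is }k\text{-sparse}\}$. We seek one matrix $A$ and a decoder $Ax\mapsto\hat x$ such that
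$$\|x-\hat x\|\le C\,\sigma_k(x)$$
for all signals $x$ simultaneously. Operations on reals and on $O(\log n)$-bit words have unit cost. The notation $\tilde O$ hides a fixed polynomial in $\log n$ and $1/\varepsilon$.

### Previous results

| Source | Signals | Rows, up to constants | Decoding time | $C$ |
|---|---|---|---|---|
| Chandar–Shah–Wornell [1] | $x\ge0$ | $kL$ | $O(nL^2\log k)$ | $O(n/k)$ |
| Ngo–Porat–Rudra [2] | $x\ge0$ | $k\log n\log\log_k n$ | $\mathrm{poly}(k\log n)$ | $O(1)$ |
| Indyk–Ružić [3] | all | $\varepsilon^{-2}kL$ | $O(nL)$ for fixed $\varepsilon$ | $1+\varepsilon$ |
| Porat–Strauss [4] | all | $\ell^8\varepsilon^{-3}kL$ | $O(\ell^5\varepsilon^{-3}k(n/k)^{1/\ell})$ | $1+\varepsilon$ |
| Gilbert–Li–Porat–Strauss [5] | all | $\varepsilon^{-2}k\log n$ | $\tilde O(k^{1+\beta})$ | $1+\varepsilon$ |
| Li–Nakos [6] | all | $\varepsilon^{-2}k\log n$ | $\tilde O(k^3)$ | $1+\varepsilon$ |
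| Gilbert–Strauss–Tropp–Vershynin [7] | all | $k\log^2n$ | $\tilde O(k)$ | $O(\log n)$ |
| **Theorem 1** | $x\ge0$ | $\varepsilon^{-2}kL$ | $O(\varepsilon^{-2}kL)$ | $1+\varepsilon$ |
| **Theorem 2** | all | $\varepsilon^{-2}kL\log(2L)$ | $\tilde O(k)$ | $1+\varepsilon$ |

The entry for [5] holds for any constants $\beta,\gamma>0$, provided $n=\Omega(\max\{k^2,k/\varepsilon^2\})$ and $\varepsilon=O((\log k/\log n)^\gamma)$. Fast decoding can also be obtained by adding bit tests to an expander [8, 9], which multiplies the number of rows by $\log n$. For nonnegative vectors, Cheraghchi and Nakos [10] find a list of $O(k)$ coordinates containing all $1/k$-heavy hitters, in space $O(kL)$ and time $k\operatorname{polylog}n$.

### New results

The first theorem is in the setting of [1]: nonnegative signals and a binary matrix.

**Theorem 1.** There is a matrix $A\in\{0,1\}^{m\times n}$ with $m=O(\varepsilon^{-2}kL)$ rows and $O(\varepsilon^{-1}L)$ ones per column, and a deterministic decoder, with the following property. For every $x\in\mathbb R_+^n$, the decoder computes from $Ax$ a $k$-sparse $\hat x\ge0$ with
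$$\|x-\hat x\|\le(1+\varepsilon)\sigma_k(x).$$
It runs in time $O(\varepsilon^{-2}kL)$, given random access to the hash tables defining $A$.

The second theorem removes the sign assumption and needs no large tables.

**Theorem 2.** For every $\ell\ge1$ there is a matrix $A\in\{0,1\}^{m\times n}$ with
$$m=O\big(\varepsilon^{-2}kL\log(2\ell)\big),$$
and a deterministic decoder, with the following property. For every $x\in\mathbb R^n$, the decoder computes from $Ax$ a $2k$-sparse $\hat x$ with $\|x-\hat x\|\le(1+\varepsilon)\sigma_k(x)$. The decoding time and the size of the description of $A$ are both $\tilde O(k(n/k)^{1/\ell})$. All implied constants are absolute.

In particular, $\ell=L$ gives time $\tilde O(k)$ with $O(\varepsilon^{-2}kL\log(2L))$ rows.

Both matrices are sampled at random. With probability at least $3/4$, the sampled matrix works for all signals.

For constant $\ell$, Theorem 2 matches the row count of [3] for all $k$ and $\varepsilon$, and it replaces the factor $\ell^8\varepsilon^{-3}$ of [4] by $\varepsilon^{-2}\log(2\ell)$. For $k=n^a$ with $0<a<1$ and $\varepsilon$ fixed, it reduces the best row count I know of for time $\tilde O(k)$ from $O(k\log^2n)$ to $O(k\log n\log\log n)$.

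**Optimality.** Do Ba, Indyk, Price and Woodruff [11] prove that a constant factor $C$ on all real signals requires $\Omega(k\log(n/k))$ rows. For $2\le k\le n/4$, this extends to nonnegative signals as follows. If $Av=0$, then the positive and negative parts $v^\pm$ have the same sketch, so
$$\|v\|\le C(\sigma_k(v^+)+\sigma_k(v^-))\le C\sigma_k(v).$$
Put $k'=\lfloor k/2\rfloor$. For any real $x$, a minimizer $z$ of $\sigma_{k'}(z)$ subject to $Az=Ax$ then satisfies $\|x-z\|\le C\sigma_k(x-z)\le2C\sigma_{k'}(x)$, so [11] applies.

Thus, for fixed $\varepsilon$, the row count of Theorem 1 is optimal, and that of Theorem 2 with $\ell=L$ is optimal up to the factor $\log(2L)$. I do not know whether this factor can be removed. The theorems use new matrices and decoders, and make no claim about the particular iteration in [1].

### Ideas and credit

Theorem 1 combines the splitting tree of Cheraghchi–Nakos [10] and Price–Scarlett [12], extended by non-branching levels as in [13], with one pass of median peeling in the spirit of [3, 14]. The point is to show that a single pass has error $O(\varepsilon\sigma_k(x))$ on every set of $k$ coordinates.

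Theorem 2 uses the framework of [4, 5]: two-layer hashing, messages carried by pairs of rows, and repeated halving of the sparsity. In that framework each coordinate has several hashed *names*. The decoder searches the name space exhaustively and must then link the names belonging to one coordinate. In [5] a link costs $\Omega(\log k)$ bits, which is affordable only when the name space has size $k^{1+\beta}$.

We introduce two new ingredients.

1. The names of a coordinate form a random walk on an expander, so a link costs only the description of one step. Lemma 7 shows that these correlated names still expand well enough.
2. Each dyadic interval of the walk carries an encoding of the steps in its parent interval. From a suitable starting point, the decoder repeatedly doubles the known part of the walk, despite a constant fraction of adversarial errors (Lemma 9).

## 2. Hash systems

A *hash system* consists of maps $H_1,\dots,H_D:[n]\to[B]$. Its *cells* are the pairs in $[D]\times[B]$. Coordinate $i$ lies in the cells $\Gamma(i)=\{(a,H_a(i)):a\in[D]\}$. Put
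$$\Gamma(W)=\bigcup_{i\in W}\Gamma(i),\qquad \operatorname{def}(W)=D|W|-|\Gamma(W)|.$$
In any ordering of $W$, $\operatorname{def}(W)$ counts the incidences $(i,a)$ whose cell contains an earlier member of $W$. Hence $\operatorname{def}$ is monotone, and for disjoint $V,W$,
$$\sum_{i\in W}|\Gamma(i)\cap\Gamma(V)|\le\operatorname{def}(V\cup W).\tag{1}$$
Since $r\le2(r-1)$ for $r\ge2$, we also have
$$\sum_{i\in W}|\Gamma(i)\cap\Gamma(W\setminus\{i\})|\le2\operatorname{def}(W).\tag{2}$$
Call the system **$(s,\eta)$-spread** if $\operatorname{def}(W)\le\eta sD$ whenever $|W|\le3s$.

The next two lemmas are standard; compare [8]. "Largest" always refers to absolute value, with ties broken arbitrarily.

**Lemma 3.** Suppose the system is $(s,\eta)$-spread and $|V|\le2s$. Let $S$ index the $s$ largest entries of $v\in\mathbb R^n$. Then
$$\sum_{i\notin V\cup S}|v_i|\,|\Gamma(i)\cap\Gamma(V)|\le\eta D\|v\|.$$

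*Proof.* Split the coordinates, in decreasing order of magnitude, into blocks $S_0=S,S_1,\dots$ of size $s$, the last possibly smaller. For $t\ge1$, each entry in $S_t$ has magnitude at most $\|v_{S_{t-1}}\|/s$. By (1), the set $S_t\setminus V$ contributes at most $\eta D\|v_{S_{t-1}}\|$. Sum over $t$. ∎

We use the Chernoff bound $\Pr[Y\ge a]\le(e\mu/a)^a$ for a variable $Y$ stochastically dominated by a binomial of mean $\mu$.

**Lemma 4.** Let $1\le t\le n$, $0<\eta\le1$, $B\ge8t/\eta$ and $D\ge\eta^{-1}(\ln(en/t)+3)$. With probability at least $0.94$, a uniformly random hash system satisfies $\operatorname{def}(W)\le\eta D|W|$ for all $|W|\le t$.

*Proof.* If $|W|=w$, then $\operatorname{def}(W)$ is dominated by $\mathrm{Bin}(wD,w/B)$. It exceeds $\eta Dw$ with probability at most
$$(w/(et))^{\eta Dw}\le(w/t)^we^{-\eta Dw}.$$
There are at most $(en/w)^w$ such sets. The total failure probability is therefore at most $\sum_{w\ge1}e^{-3w}<0.06$. ∎

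## 3. Nonnegative signals: proof of Theorem 1

Put $\alpha=\varepsilon/228$ and $K=\lceil k/\alpha\rceil$. If $n<11K$, use the identity matrix and return the $k$ largest entries. So assume $n\ge11K$, and write $\sigma=\sigma_k(x)$. The matrix has two parts.

### 3.1 Finding candidates

Let $h=\lceil\log(n/K)\rceil$. Take $K$ complete binary trees of depth $h$, and attach a path of $h$ further nodes below each leaf. Assign the coordinates to distinct nodes of depth $2h$. Give every non-root node an independent uniform label in $[64K]$.

For $1\le j\le2h$ and $\beta\in[64K]$, row $(j,\beta)$ sums the $x_i$ whose ancestor at depth $j$ has label $\beta$. This uses $128Kh$ rows and $2h$ ones per column.

A *marking* is a choice of $2K$ labels at each depth. A non-root node is *alive* if it and all its non-root ancestors have marked labels.

**Lemma 5.** With probability at least $31/32$, every marking has fewer than $11Kh$ alive nodes.

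*Proof.* Fix a marking and let $N=11Kh$. Explore the forest by examining, one at a time, the children of roots and of alive nodes. Given the past, each examined node is alive with probability $1/32$. If there are at least $N$ alive nodes, then $N$ of them are found within the first $2K+2N$ examinations. This has probability at most
$$\binom{2K+2N}{N}32^{-N}\le2^{2K-3N}.$$
There are at most $(32e)^{4Kh}\le2^{26Kh}$ markings. The union bound gives $2^{2K-7Kh}\le1/32$. ∎

Fix labels with this property. The decoder marks the $2K$ largest measurements at each depth, using linear-time selection, and explores the alive nodes. This takes time $O(Kh)$.

Let $\mathcal C$ be the set of coordinates it reaches. Each has its own path of $h$ alive nodes, so $|\mathcal C|\le11K$.

At each depth, at most $k$ rows contain one of the $k$ largest coordinates. The other rows have total value at most $\sigma$. Hence at most $k+K\le2K$ rows exceed $\sigma/K$, and all such rows are marked. Since $x\ge0$, every row containing $i$ has value at least $x_i$. Therefore
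$$x_i\le\sigma/K\le\alpha\sigma/k\qquad\text{for all }i\notin\mathcal C.\tag{3}$$

### 3.2 One pass of peeling

The second part of the matrix has one row for each cell of a random hash system with $B=O(k/\alpha)$ and $D=O(L/\alpha)$. The row sums the coordinates in that cell. Apply Lemma 4 with $(t,\eta)=(11K,1/32)$ and with $(t,\eta)=(3k,\alpha/3)$. With probability at least $0.88$:

- $\operatorname{def}(W)\le D|W|/32$ whenever $|W|\le11K$;
- the system is $(k,\alpha)$-spread.

By (2), every nonempty $W\subseteq\mathcal C$ has a member sharing at most $D/16$ cells with the rest of $W$. The decoder repeats the following until no candidates remain.

1. Choose a remaining candidate $i$ that shares at most $D/16$ cells with other remaining candidates. Let $R_i$ be the set of its unshared cells.
2. Let $z_i$ be a median of the current measurements in $R_i$.
3. Subtract $z_i$ from all measurements in $\Gamma(i)$, and remove $i$.

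Set $z_i=0$ outside $\mathcal C$. Finally, replace negative entries of $z$ by zero and keep the $k$ largest entries.

To implement step 1, store for each cell its list of candidates and the number that remain. When that number drops to one, scan the list and update the remaining candidate's count of shared cells. Keep eligible candidates in a queue. The total time is $O(BD+|\mathcal C|D)=O(\varepsilon^{-2}kL)$.

### 3.3 Error analysis

Let $v=x-z$, before negative entries of $z$ are replaced. When $i$ is processed, a cell of $R_i$ holds $x_i+\sum v_{i'}$, where the sum is over the other coordinates $i'$ in that cell. The absolute value of a median is at most twice the mean absolute value, and $|R_i|\ge D/2$. Thus
$$|v_i|\le\frac4D\sum_{i'\ne i}|v_{i'}|\,|\Gamma(i')\cap R_i|\qquad(i\in\mathcal C).$$

A cell belongs to $R_i$ only if $i$ is the last candidate removed from it, so the sets $R_i$ are disjoint. For $i'\in\mathcal C$, at most $D/16$ of its cells lie outside $R_{i'}$. Summing over $i\in W\subseteq\mathcal C$ therefore gives
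$$\|v_W\|\le\frac14\|v_W\|+\frac4D\sum_{i'\notin W}|v_{i'}|\,|\Gamma(i')\cap\Gamma(W)|.\tag{4}$$

First take $W=\mathcal C$. By (3), the mass of $x$ outside $\mathcal C$ is at most $\sigma+\alpha\sigma\le2\sigma$. So (4) gives $\|v_{\mathcal C}\|\le32\sigma/3$, and hence $\|v\|\le13\sigma$.

Next let $V$ index the $k$ largest entries of $v$, and take $W=V\cap\mathcal C$. By (3), $\|v_{V\setminus W}\|\le\alpha\sigma$. Lemma 3, with $S=V$, bounds the terms of (4) with $i'\notin V$. We get
$$\tfrac34\|v_W\|\le4\alpha\sigma+4\alpha\|v\|\le56\alpha\sigma.$$
Thus $\|v_V\|\le\Delta:=76\alpha\sigma$. In other words, the error on every set of at most $k$ coordinates is at most $\Delta$. This remains true after negative entries of $z$ are replaced by zero, and $z$ now denotes that vector.

Let $G$ and $S$ index the $k$ largest entries of $z$ and $x$, respectively. Then
$$\|x_G\|\ge\|z_G\|-\Delta\ge\|z_S\|-\Delta\ge\|x_S\|-2\Delta.$$
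Consequently
$$\|x-z_G\|\le\Delta+\|x\|-\|x_G\|\le\sigma+3\Delta=(1+\varepsilon)\sigma.$$
The required properties of the matrix do not depend on $x$. They hold together with probability at least $0.88-1/32>3/4$. This proves Theorem 1. ∎

## 4. Signed signals: halving the sparsity

Theorem 2 will follow by iterating the next statement.

**Proposition 6.** Let $1\le s\le n/3$, $0<\varepsilon\le1$, $\ell\ge1$ and $\Lambda=\log(2n/s)$. There is a random binary matrix $\Phi$ with
$$O\big(\varepsilon^{-2}s\,(\Lambda+\log(1/\varepsilon))\log(2\ell)\big)$$
rows such that the following holds with probability at least $1-2^{1-3s\Lambda}$. For every $x\in\mathbb R^n$, a deterministic decoder computes from $\Phi x$ an $s$-sparse vector $u$ with
$$\sigma_{\lfloor s/2\rfloor}(x-u)\le(1+3\varepsilon)\sigma_s(x).$$
The decoding time and description size are $\tilde O(s(n/s)^{1/\ell})$. The nonzero entries of any $N$ columns can be listed in time $\tilde O(N+s)$.

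### 4.1 Standard tools

**Codes** [15]. There are an integer $c_0\ge1$ and a constant $0<\delta<1/2$ such that every message length $a$ has an encoding $\{0,1\}^a\to\{0,1\}^{c_0a}$ correcting any fraction of at most $\delta$ bit errors. Encoding and decoding take polynomial time.

**Expanders** [16; 17, Section 8]. There is an integer $c_1$ with the following property. For every square $q$ and integer $b\ge1$, there are permutations $\pi_\omega$ of a $q$-element set $\Omega$, indexed by $\omega\in\{0,1\}^{c_1b}$. Each permutation and its inverse can be evaluated in $O(b)$ arithmetic operations. The transition matrix $P$ of a uniformly random step is symmetric, and
$$\|P-J\|_{\rm op}\le4^{-b}.$$
Here every entry of $J$ is $1/q$, and the norm is the Euclidean operator norm. To obtain this, take the $24b$-th power of the lazy walk on the 8-regular Margulis–Gabber–Galil graph, whose nontrivial eigenvalues are at most $5\sqrt2$.

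**Limited independence** [18]. Random polynomials of degree less than $3s$ over $\mathbb F_{2^{\lceil\log n\rceil}}$ assign $3s$-wise independent uniform strings of length $a$ to the $n$ coordinates. The description has size $sa\operatorname{polylog}n$. Fast multipoint evaluation computes any $N$ of the strings in time $(N+s)a\operatorname{polylog}n$.

### 4.2 Construction

Set
$$\eta=\frac{\delta^2\varepsilon}{12},\qquad b=\Big\lceil\frac\Lambda{2\ell}\Big\rceil+\Big\lceil\log\frac{200}\eta\Big\rceil,\qquad U=\Big\lceil\frac{48}\eta\Big\rceil,\qquad B=\Big\lceil\frac{100s}\eta\Big\rceil.$$
Let $T=2^\tau$, where $\tau\ge0$ is the least integer with $b2^\tau\ge\Lambda$. Let $q$ be the least square that is at least $3s4^b$. Then
$$T\le4\ell,\qquad bT=O(\Lambda+\log(1/\varepsilon)),\qquad q\le12s4^b=O(\varepsilon^{-2}s(n/s)^{1/\ell}).\tag{5}$$
Identify the coordinates with $\{0,\dots,n-1\}$ and $\Omega$ with $\{0,\dots,q-1\}$.

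**Names.** Each coordinate $i$ has $U$ walks, indexed by $c\in[U]$. Each walk starts at $i\bmod q$ and takes $3T$ steps. The string of all steps of coordinate $i$ is uniform, and these strings are $3s$-wise independent across coordinates.

For $1\le j\le T$, the *name* $g_{c,j}(i)$ is the vertex reached after $2T+j$ steps of walk $c$. Write $\omega_{c,j}(i)$ for the step leading into it.

**Messages.** Fix $i$ and $c$. The dyadic intervals of $[T]$ form a binary tree. Assign a *record* to each dyadic interval $I$ as follows.

- If $I$ has parent $I^+$, its record is $(\omega_{c,j}(i))_{j\in I^+}$.
- The record of $[T]$ consists of all $3T$ steps and the integer $\lfloor i/q\rfloor$.

Since $\lfloor i/q\rfloor<2^{bT}$, each record can be padded to exactly $c_2b|I|$ bits, where $c_2=3c_1+1$. Encode the record, cut the codeword into $|I|$ equal pieces, and give one piece to each position in $I$.

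Position $j$ receives $\tau+1$ pieces, one from each dyadic interval containing it. Their concatenation is the *message* $M_{c,j}(i)$. Encode this message once more, obtaining bits $e_{c,j,r}(i)$ for $r\in[d]$, where
$$d=c_0^2c_2\,b(\tau+1).$$

**Rows.** For each of the $D=UTd$ triples $a=(c,j,r)$, choose an independent uniformly random map $f_a:\Omega\to[B]$, stored as a table. Define a hash system by
$$H_a(i)=f_a(g_{c,j}(i)).$$
The matrix $\Phi$ has a row for each $a$, each $\beta\in[B]$ and each $e\in\{0,1\}$. Its measurement is
$$y(a,\beta,e)=\sum_{i:\ H_a(i)=\beta,\ e_a(i)=e}x_i.$$
There are $2BD$ rows, which is the claimed number by (5). Since $D=\tilde O(1)$, the claims about description size and listing columns also follow.

### 4.3 The hash system is spread

**Lemma 7.** With probability at least $1-2^{1-3s\Lambda}$, the system $(H_a)$ is $(s,\eta)$-spread.

*Proof.* **Step 1: a single walk.** Let $Q=(Q_1,\dots,Q_T)$ be any tuple of subsets of $\Omega$, each of size at most $3s$. For a random walk starting at $w\in\Omega$, with names $g_1,\dots,g_T$, define
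$$\Psi_Q(w)=\mathbb E\,2^{\,b\,\#\{j:\ g_j\in Q_j\}}.$$
Call coordinate $i$ *exceptional for $Q$* if $\Psi_Q(i\bmod q)>\exp(3T2^{-b})$. We claim that
$$\text{every }Q\text{ has at most }\eta s/4\text{ exceptional coordinates.}\tag{6}$$

Let $\varphi(v)$ be the corresponding expectation for a walk with $g_1=v$. Then $1\le\varphi\le2^{bT}$ and $\Psi_Q=P^{2T+1}\varphi$.

We bound the mean $\bar\varphi$ of $\varphi$ by the usual expander-walk argument [17, Section 3]. Let $\Pi_j$ be the coordinate projection onto $Q_j$. For $t\ge1$,
$$\|\Pi_jP^t\Pi_{j'}\|_{\rm op}\le\|\Pi_jJ\Pi_{j'}\|_{\rm op}+\|P^t-J\|_{\rm op}\le\frac{3s}q+4^{-b}\le2\cdot4^{-b}.$$
Suppose $g_1$ is uniform and $j_1<\dots<j_p$. The probability that $g_j\in Q_j$ at all these positions is
$$q^{-1}\mathbf 1^{\mathsf T}\Pi_{j_1}P^{j_2-j_1}\Pi_{j_2}\cdots\Pi_{j_p}\mathbf 1\le(2\cdot4^{-b})^p.$$
Expanding $\prod_j\big(1+(2^b-1)\mathbf 1[g_j\in Q_j]\big)$ gives
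$$\bar\varphi\le(1+2\cdot2^{-b})^T\le\exp(2T2^{-b}).$$

The initial steps make $\Psi_Q$ nearly constant:
$$\|\Psi_Q-\bar\varphi\mathbf 1\|_2^2=\|(P-J)^{2T+1}\varphi\|_2^2\le q\,2^{-6bT-4b}.$$
If $\Psi_Q(w)>\exp(3T2^{-b})$, then $\Psi_Q(w)-\bar\varphi\ge2^{-b}$. So there are at most $q2^{-6bT}$ such vertices $w$. Each is the starting vertex of at most $n/q+1$ coordinates. Since $n\le s2^{bT}$ and $q\le12s4^b$, the number of exceptional coordinates is at most
$$(n+q)2^{-6bT}\le13s2^{-b}\le\eta s/4.$$
This proves (6).

**Step 2: collisions of names.** Fix a set $W$ of $3s$ coordinates. Their walks are mutually independent. For each $c$ in turn, expose the walks of the members of $W$ in increasing order. Let $X_{c,i}$ count the positions $j$ at which $g_{c,j}(i)=g_{c,j}(i')$ for some earlier $i'\in W$.

Call the pair $(c,i)$ *exceptional* if $i$ is exceptional for the tuple
$$Q_j=\{g_{c,j}(i'):i'\in W,\ i'<i\}.$$
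This is determined before walk $(c,i)$ is exposed.

The function $\Psi_Q$ increases when the sets $Q_j$ grow. So if $(c,i)$ is exceptional, then $i$ is also exceptional for the final tuple $(g_{c,j}(W))_j$. Statement (6) holds for every tuple, including this random one. Hence exceptional pairs always contribute at most $\eta sUT/4$ to $\sum X_{c,i}$.

Let $X$ be the sum of $X_{c,i}$ over the other pairs. Successive conditioning gives
$$\mathbb E\,2^{bX}\le\exp(9sUT2^{-b})\le2^{\eta sUT/8}.$$
By Markov's inequality, together with $\eta U\ge48$ and $bT\ge\Lambda$,
$$\Pr[X>\eta sUT/4]\le2^{-b\eta sUT/8}\le2^{-6s\Lambda}.$$
Outside this event, $\sum X_{c,i}\le\eta sUT/2$.

**Step 3: collisions of distinct names.** We have $\operatorname{def}(W)=d\sum X_{c,i}+Y$, where
$$Y=\sum_{a=(c,j,r)}\big(|g_{c,j}(W)|-|f_a(g_{c,j}(W))|\big).$$
Given the walks, $Y$ is dominated by $\mathrm{Bin}(3sD,3s/B)$. Since $D\ge UTb$,
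$$\Pr[Y>\eta sD/2]\le\Big(\frac{18es}{\eta B}\Big)^{\eta sD/2}\le2^{-\eta sD/2}\le2^{-6s\Lambda}.$$
Therefore $\operatorname{def}(W)\le\eta sD$ except with probability $2^{1-6s\Lambda}$. Take a union bound over the $\binom n{3s}\le2^{3s\Lambda}$ sets $W$. Smaller sets are covered by monotonicity. ∎

From now on, fix an outcome for which the system is $(s,\eta)$-spread. The rest of the argument is deterministic, so the dependence between messages and names causes no difficulty.

### 4.4 Few coordinates are noisy

Fix $x\in\mathbb R^n$. Let $S$ index its $s$ largest entries, and put $\sigma=\sigma_s(x)$ and $\theta=\varepsilon\sigma/s$. These quantities are used only in the analysis. Define
$$\nu_a(i)=\sum_{i'\ne i:\ H_a(i')=H_a(i)}|x_{i'}|.$$
Call $i$ *bad* if $\nu_a(i)>\theta$ for more than $\delta^2D$ indices $a$, and *good* otherwise.

**Lemma 8.** Fewer than $s/4$ of the $n$ coordinates are bad.

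*Proof.* Suppose $F$ is a set of $\lceil s/4\rceil$ bad coordinates, and put $V=S\cup F$. Let $v$ be $x$ with its entries on $V$ set to zero, so $\|v\|\le\sigma$. Let $S'$ index the $s$ largest entries of $v$. Then $|V|\le2s$ and $|V\cup S'|\le3s$.

Consider the incidences $(i,a)$ with $i\in F$. By (2), at most $2\eta sD$ of them share their cell with another member of $V\cup S'$. The remaining incidences occupy distinct cells of $\Gamma(V)$. By Lemma 3, their values $\nu_a(i)$ sum to at most $\eta D\sigma$. Hence at most $\eta sD/\varepsilon$ of these values exceed $\theta$; if $\sigma=0$, none does.

In total, at most $3\eta sD/\varepsilon=\delta^2sD/4$ incidences have $\nu_a(i)>\theta$. This contradicts the choice of $F$. ∎

### 4.5 The decoder

If a call to the code's decoder fails, we use the all-zero string as its output.

1. **Read all names.** For each $c$, $j$ and $g\in\Omega$, form a $d$-bit word. Its $r$-th bit is a value $e$ maximizing $|y(a,f_a(g),e)|$, where $a=(c,j,r)$. Decode this word to a message $\tilde M_{c,j}(g)$.

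2. **Grow a walk from every start.** For each $c$, $j_0$ and $g\in\Omega$, begin with $I=\{j_0\}$ and the tentative name $\tilde g_{j_0}=g$. Repeat the following.
   - Collect the pieces belonging to $I$ from the messages $\tilde M_{c,j}(\tilde g_j)$, $j\in I$, and decode them to a record.
   - If $I\ne[T]$, use the steps in this record to walk forwards and backwards from $\tilde g_{j_0}$. This gives tentative names on $I^+$. Replace $I$ by $I^+$ and repeat.
   - Otherwise, undo the first $2T+j_0$ recorded steps from $g$ to obtain a residue modulo $q$. Combine it with the recorded quotient. If the result is a coordinate, add it to the candidate set $\mathcal C$. End this run.

3. **Estimate.** For $i\in\mathcal C$, let $z_i$ be a median over $a$ of $y(a,H_a(i),0)+y(a,H_a(i),1)$. Let $G$ index the $\min(s,|\mathcal C|)$ largest estimates. Output $u=z_G$.

Step 1 decodes $qUT$ words, and step 2 makes $qUT$ runs. Each takes time $\tilde O(1)$. Since $|\mathcal C|\le qUT$, step 3 takes time $\tilde O(q)$ by multipoint evaluation. By (5), the total time is $\tilde O(s(n/s)^{1/\ell})$.

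**Lemma 9.** Every good coordinate $i$ with $|x_i|>\theta$ belongs to $\mathcal C$.

*Proof.* If $\nu_a(i)\le\theta$, then
$$|y(a,H_a(i),e_a(i))|-|y(a,H_a(i),1-e_a(i))|\ge|x_i|-\nu_a(i)>0.$$
So step 1 reads the bit $e_a(i)$ correctly at the true name of $i$. Since $i$ is good, some walk $c$ has at most $\delta^2Td$ misread bits. Fix this $c$.

Call position $j$ *spoiled* if more than $\delta d$ of its bits are misread. At most $\delta T$ positions are spoiled. At every other position,
$$\tilde M_{c,j}(g_{c,j}(i))=M_{c,j}(i).$$

Descend the dyadic tree from $[T]$, always choosing a child whose fraction of spoiled positions is no larger than its parent's. This reaches a position $j_0$ such that *every* dyadic interval containing $j_0$ has spoiled fraction at most $\delta$.

Consider the run of step 2 that starts from $(c,j_0,g_{c,j_0}(i))$. Suppose its tentative names on $I$ are the true names of $i$, as they are initially. Then at most a $\delta$ fraction of the collected pieces are wrong. The pieces have equal length, so the record of $I$ is decoded correctly. If $I\ne[T]$, this gives the true names on $I^+$. By induction, the run decodes the record of $[T]$ correctly, and it outputs $i$. ∎

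### 4.6 Proof of Proposition 6

It remains to bound the residual. Let $F$ be the set of bad coordinates. Since $\delta^2<1/2$, every good candidate satisfies $|z_i-x_i|\le\theta$.

Let $Z$ be the set of good $i\in S\setminus G$ with $|x_i|>\theta$. By Lemma 9, $Z\subseteq\mathcal C$. If $Z$ is nonempty, then $|G|=s$, so $|G\setminus S|=|S\setminus G|\ge|Z|$. In either case there is an injection $\psi:Z\to G\setminus S$. Put
$$E=F\cup\psi^{-1}(F).$$
By Lemma 8, $|E|\le2|F|<s/2$. For $i\in Z\setminus E$, both $i$ and $\psi(i)$ are good, so
$$|x_i|\le|z_i|+\theta\le|z_{\psi(i)}|+\theta\le|x_{\psi(i)}|+2\theta.$$
After the coordinates in $E$ are deleted, the vector $x-u$ therefore has mass

- at most $s\theta$ on $G$;
- at most $\|x_{G\setminus S}\|+2s\theta$ on $S\setminus G$;
- at most $\sigma-\|x_{G\setminus S}\|$ outside $S\cup G$.

The sum is $\sigma+3s\theta=(1+3\varepsilon)\sigma$. Since $|E|\le\lfloor s/2\rfloor$, the proposition follows. ∎

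## 5. Proof of Theorem 2

If $n\le3k/\varepsilon^2$, use the identity matrix and return the $k$ largest entries. Otherwise, for $0\le t\le\lfloor\log k\rfloor$, let $\Phi_t$ be the matrix of Proposition 6 with parameters
$$s_t=\lfloor k/2^t\rfloor,\qquad\varepsilon_t=\frac{\varepsilon}{12(t+1)^2},$$
and the given $\ell$. Let $A$ be the stack of these matrices. The $s_t$ are distinct, and $\Lambda_t=\log(2n/s_t)\ge2$. So all the matrices work except with probability at most $\sum_{s\ge1}2^{1-6s}<1/4$.

**Accuracy.** Put $x^{(0)}=x$. In round $t$, compute
$$\Phi_tx^{(t)}=\Phi_tx-\Phi_t(u^{(0)}+\dots+u^{(t-1)}).$$
Decode it to obtain $u^{(t)}$, and define $x^{(t+1)}=x^{(t)}-u^{(t)}$. The output $\hat x=\sum_tu^{(t)}$ is $2k$-sparse. Proposition 6 holds for all signals, so it applies to each residual:
$$\sigma_{s_{t+1}}(x^{(t+1)})\le(1+3\varepsilon_t)\,\sigma_{s_t}(x^{(t)}).$$
After the last round the sparsity parameter is zero, and $\sigma_0$ is the $\ell_1$ norm. Therefore
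$$\|x-\hat x\|\le\prod_t(1+3\varepsilon_t)\,\sigma_k(x)\le e^{\varepsilon/2}\sigma_k(x)\le(1+\varepsilon)\sigma_k(x).$$

**Rows.** We have $\Lambda_t\le L+t+1$. Since $\varepsilon^{-2}<n/k$, we also have $\log(1/\varepsilon_t)=O(L+t)$. The total number of rows is
$$O\Big(\varepsilon^{-2}k\log(2\ell)\sum_{t\ge0}2^{-t}(t+1)^4(L+t)\Big)=O\big(\varepsilon^{-2}kL\log(2\ell)\big).$$

**Time and space.** Updating the sketch in one round requires at most $2k$ columns of $\Phi_t$, and so takes time $\tilde O(k)$. The function $s\mapsto s(n/s)^{1/\ell}$ is nondecreasing, and there are $O(\log(2k))$ rounds. The total decoding time and description size are therefore $\tilde O(k(n/k)^{1/\ell})$.

For $\ell=L$ we have $(n/k)^{1/\ell}\le2$, which gives the last assertion. ∎
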